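\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LRR}{\textnormal{\textsc{LRR}}}
\newcommand{\GenR}{\textnormal{\textsc{GenR}}}

\title{A Short Proof of the Average-Case Guarantee \\ of Greedy for Maximum Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balkanski, Chatzitheodorou, and Sentenac proved that on random left-regular bipartite graphs, the expected approximation ratio of greedy for maximum coverage exceeds $1-1/e$ by an absolute constant. We give a short, self-contained proof. An induction shows that greedy does at least as well as any fixed set. The ratio can then approach $1-1/e$ only if the $n$ right nodes admit an almost exact cover. A given set of left nodes is such a cover with probability at most $e^{-n+o(n)}$, and there are only $2^n$ sets. The proof uses no differential equations, no concentration inequality, and no distinction between small and large degrees. It also allows arbitrary left degrees, so it applies to Erd\H{o}s--R\'enyi bipartite graphs.
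\end{abstract}

\section{Introduction}

An instance of maximum coverage consists of a bipartite graph with sides $L$ and $R$ and a budget $k$. One seeks $k$ nodes of $L$ whose joint neighborhood is as large as possible. The greedy algorithm always obtains a $1-1/e$ fraction of the optimum~\cite{NWF78}, and no polynomial-time algorithm guarantees a larger constant unless $\mathrm{P}=\mathrm{NP}$~\cite{Fei98}.

Balkanski, Chatzitheodorou, and Sentenac~\cite{BCS26} showed that greedy does better on average. In their left-regular random model $\LRR(n,d)$, each side has $n$ nodes, and the neighborhoods of the left nodes are independent uniformly random $d$-subsets of $R$. Their main theorem improves on $1-1/e$ by a constant that does not depend on $n$, $d$, or $k$. Its proof, the only one we know of, treats several parameter regions by different methods. This leads to the following question.

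\begin{center}
\emph{Is there one elementary reason why greedy beats $1-1/e$ for all parameters?}
\end{center}

\paragraph{Our results.} Our main contribution is a short proof of that theorem, \cite[Theorem~1]{BCS26}. The proof never uses that the degrees are equal, so it also gives the second sentence below.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that greedy is a $(1-1/e+c)$-approximation in expectation under $\LRR(n,d)$, for every $n$ and all $d,k\in[n]$. The same holds when the $n$ left nodes have arbitrary prescribed degrees.
\end{theorem}

Inserting numbers into the proof gives $c=10^{-3}$. The constant produced by the proof in~\cite{BCS26} is below $e^{-10^9}$.

We also give short proofs of the two companion results of~\cite{BCS26}, neither of which is needed for Theorem~\ref{thm:main}. The first concerns near-optimality.

\begin{theorem}\label{thm:near}
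Let $\epsilon\in(0,1)$. Under $\LRR(n,d)$, greedy is a $(1-\epsilon)$-approximation in expectation if $kd/n\le2\epsilon$, or $kd/n\ge\ln(1/\epsilon)$, or $d\ge6\epsilon^{-2}\ln(2d/\epsilon)$.
\end{theorem}

This contains \cite[Theorem~2]{BCS26} and lowers the sufficient degree from order $\epsilon^{-8}$ to order $\epsilon^{-2}\ln(2/\epsilon)$. The second is \cite[Theorem~3]{BCS26}, stated there with the bound $0.94$.

\begin{theorem}\label{thm:limit}
Under $\LRR(n,2)$ with $k=\lfloor0.39n\rfloor$, the expected approximation ratio of greedy is below $0.93$ for all large $n$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:near} are proved from first principles. For Theorem~\ref{thm:limit} we simplify only the analysis of greedy. As in~\cite{BCS26}, the optimum is estimated by the theorem of Karp and Sipser.

\paragraph{Extensions.} The proof of Theorem~\ref{thm:main} carries over to two further models.
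\begin{itemize}
\item \emph{Erd\H{o}s--R\'enyi bipartite graphs.} Theorem~\ref{thm:main} holds in $G_{n,n,p}$ for every $p$. Given the left degrees, the neighborhoods are independent and uniform, so we can apply the theorem and average over the degrees. Both this model and the non-regular case of Theorem~\ref{thm:main} were left open in~\cite{BCS26}.
\item \emph{Unbalanced bipartite graphs.} If $|L|\le C|R|$, the theorem holds for arbitrary left degrees, with $c$ depending only on $C$. The left-regular case is treated in \cite[Theorem~4]{BCS26}.
\end{itemize}

\paragraph{Our techniques.} We keep one idea from~\cite{BCS26}: in expectation, greedy covers at least as much as any fixed set of $k$ nodes. Their proof of this fact conditions on the first $t$ choices of greedy and needs several structural lemmas to identify the conditional distribution. We condition on the first step only, where the choice of greedy is not random, and apply induction.

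The fixed-set bound alone beats $1-1/e$ except in the \emph{critical region} $kd\approx n$. For that region, \cite{BCS26} use three arguments. Large degrees are handled by a Chernoff bound for negatively correlated variables. Small degrees are handled by reformulating greedy, applying the differential equation method, and refining the worst-case analysis. Small $n$ is handled by the worst-case bound $1-(1-1/k)^k$.

We replace all three by one union bound. If the fixed set does not beat $1-1/e$, then some $k$ neighborhoods typically come close to partitioning $R$. This asks about $n$ random edges to land on about $n$ distinct nodes, which has probability roughly $n!/n^n\approx e^{-n}$. Since $2<e$, even $2^n$ attempts are too few. In particular, the fixed set itself beats $1-1/e$, and no finer analysis of greedy is needed for small degrees.

\paragraph{Open questions.} We do not determine the best constant $c$. Our argument also leaves open whether one constant works for all ratios $|L|/|R|$.

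\paragraph{Paper organization.} Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Sections~\ref{sec:near} and~\ref{sec:limit} prove the companion results. The explicit constant and the unbalanced case are in Appendices~\ref{app:constant} and~\ref{app:unbalanced}.

\subsection{Related Work}

The closest work is~\cite{BCS26}. Lemma~\ref{lem:fixed} is their fixed-set bound, and our induction is a streamlined form of their hybrid argument. They also take a union bound over $k$-sets, but only for large degrees. Removing the first greedy choice and passing to the residual instance is a familiar device in worst-case analysis; see, e.g., \cite[Lemma~B.2]{STY20}. Lemma~\ref{lem:count} adapts the standard first-moment count of perfect matchings in a random hypergraph; see~\cite{SS83,Kah19} for that problem.

Takabe, Maehara, and Hukushima~\cite{TMH17} study greedy and other algorithms for maximum coverage on sparse biregular graphs, using methods of statistical physics. For $d=2$, the first phase of greedy is the greedy matching algorithm, whose average performance was determined by Dyer, Frieze, and Pittel~\cite{DFP93}.

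\section{Preliminaries}\label{sec:prelims}

Let $L=\{u_1,\dots,u_n\}$ and $|R|=m$. The \emph{value} of $S\subseteq L$ is the size of its neighborhood $N(S)$. Starting from $S=\emptyset$, greedy performs $k$ steps, each adding a node $u\notin S$ that maximizes the \emph{gain} $|N(u)\setminus N(S)|$. Ties are broken by an ordering of $L$ that is fixed in advance and need not be the order of the indices. We write $\cG_k$ for the output and $\OPT=\max_{|S|=k}|N(S)|$. As in~\cite{BCS26}, greedy is an \emph{$\alpha$-approximation in expectation} if $\E|N(\cG_k)|\ge\alpha\,\E[\OPT]$.

\paragraph{The random graph model.} We work in the following model from~\cite{BCS26}.

\begin{definition}
Let $m\ge d_1\ge\dots\ge d_n\ge0$ be integers. In $\GenR(n,m,d_1,\dots,d_n)$, the sets $N(u_i)$ are independent, and $N(u_i)$ is a uniformly random $d_i$-subset of $R$. The model $\LRR(n,d)$ is the case $m=n$ and $d_1=\dots=d_n=d$.
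\end{definition}

Let $H_k=\{u_1,\dots,u_k\}$ and $D=d_1+\dots+d_k$. In the left-regular model $D=kd$. Clearly $\OPT\le\min(D,m)$. For $m\ge1$ and a fixed set $S\subseteq L$, linearity of expectation gives
\begin{equation}\label{eq:fixed}
\E|N(S)|=m\Bigl(1-\prod_{u_i\in S}\Bigl(1-\frac{d_i}{m}\Bigr)\Bigr).
\end{equation}
We use Stirling's formula and the bound $\binom ab\le(ea/b)^b$.

\section{Approximation Guarantee}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The three lemmas concern $\GenR(n,m,d_1,\dots,d_n)$.

\subsection{Technical Tools}

\paragraph{The fixed-set lower bound.} The following lemma is all that we need to know about greedy.

\begin{lemma}\label{lem:fixed}
For every fixed $S\subseteq L$ with $|S|=k$, we have $\E|N(\cG_k)|\ge\E|N(S)|$.
\end{lemma}

\begin{proof}
We induct on $k$, for all parameters and tie-breaking orders at once. The claim is trivial if $k=0$ or $m=0$. The first node $u$ chosen by greedy has maximum degree. It is determined by the degrees and the tie-breaking order, so it is not random. If $u\notin S$, replace any member of $S$ by $u$. By~\eqref{eq:fixed}, this does not decrease $\E|N(S)|$, so we may assume $u\in S$.

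Condition on $N(u)$, and then on the numbers $|N(w)\setminus N(u)|$ for $w\ne u$. Each of the latter conditions involves only one set $N(w)$ and is invariant under permutations of $R\setminus N(u)$. Hence the sets $N(w)\setminus N(u)$ are independent uniformly random subsets of $R\setminus N(u)$ of the given sizes. So the graph obtained by deleting $u$ and $N(u)$ again follows a $\GenR$ model, and the remaining $k-1$ steps are a run of greedy on it. By induction, these steps cover in expectation at least as many of its right nodes as $S\setminus\{u\}$ does. Add $|N(u)|$ to both sides and average over the conditioning.
\end{proof}

\paragraph{The union bound.} To bound the optimum, we count the ways in which $s$ edges can have distinct right endpoints.

\begin{lemma}\label{lem:count}
For every integer $s\ge0$,
\[
\Pr[\OPT\ge s]\le\binom nk\binom Ds\binom ms\frac{s!}{(m-d_1+1)^s}.
\]
\end{lemma}

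\begin{proof}
Let each left node draw its neighbors one at a time without replacement. Whatever the earlier draws were, a draw lands on a specified right node with probability at most $1/(m-d_1+1)$. If $\OPT\ge s$, then some $k$ left nodes have, among their at most $D$ draws, $s$ draws that land on distinct nodes. There are $\binom nk$ choices of the left nodes, at most $\binom Ds$ choices of the draws, and $\binom ms s!$ ways to assign distinct right nodes to these draws. Each assignment occurs with probability at most $(m-d_1+1)^{-s}$.
\end{proof}

\subsection{Reduction To The Critical Region}

The next lemma says that $H_k$ can fail to beat $1-1/e$ only when the optimum is an almost exact cover of $R$ by small sets.

\begin{lemma}\label{lem:critical}
Along any sequence of parameter settings with $\E|N(H_k)|<(1-1/e+o(1))\,\E[\OPT]$, we have
\[
\E[\OPT]\sim m,\qquad D\sim m,\qquad d_1=o(m),\qquad m\to\infty.
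\]
\end{lemma}

\begin{proof}
The strict inequality forces $d_1\ge1$. Put
\[
y=\frac{\E[\OPT]}m,\qquad x=\frac Dm,\qquad z=x+\frac12\sum_{i\le k}\Bigl(\frac{d_i}m\Bigr)^2,
\]
so that $0<y\le1$ and $y\le x\le z$. By~\eqref{eq:fixed} and the inequality $1-t\le e^{-t-t^2/2}$ on $[0,1]$,
\begin{equation}\label{eq:chain}
1-e^{-y}\le1-e^{-z}\le\frac{\E|N(H_k)|}m<\Bigl(1-\frac1e+o(1)\Bigr)y.
\end{equation}
The function $(1-e^{-y})/y$ is strictly decreasing and equals $1-1/e$ at $y=1$, so $y\to1$. Since $y\le1$, \eqref{eq:chain} also gives $z\le1+o(1)$. Thus $y$, $x$, and $z$ all tend to $1$. Finally, $(d_1/m)^2\le2(z-x)\to0$, and $m\to\infty$ because $d_1\ge1$.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no $c>0$ works. Then there is a sequence of parameter settings with $m=n$ and $\E|N(\cG_k)|<(1-1/e+o(1))\,\E[\OPT]$. By Lemma~\ref{lem:fixed}, the same inequality holds for $H_k$, so Lemma~\ref{lem:critical} applies.

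Let $s$ be an integer median of $\OPT$, so that $\OPT\ge s$ and $\OPT\le s$ each have probability at least $1/2$. Then $s\le\min(D,m)$ and $\E[\OPT]\le(s+m)/2$, whence $s\sim m$. It follows that $D-s$ and $m-s$ are $o(m)$, and that $m-d_1+1\sim s$. The binomial bound and Stirling's formula give
\[
\binom Ds\binom ms=\binom D{D-s}\binom m{m-s}=e^{o(m)},\qquad
\frac{s!}{(m-d_1+1)^s}=e^{-m+o(m)}.
\]
By Lemma~\ref{lem:count},
\begin{equation}\label{eq:final}
\frac12\le\Pr[\OPT\ge s]\le\binom nk e^{-m+o(m)}.
\end{equation}
But $\binom nk\le2^n=2^m$ and $2<e$, so the right side tends to $0$. This is a contradiction.
\end{proof}

\section{Near-Optimality of Greedy}\label{sec:near}

In this section the model is $\LRR(n,d)$, and $q=(1-d/n)^k$. We assume $d<n$, since greedy is optimal when $d=n$.

\subsection{Upper Bound for the Optimum}

In place of a Chernoff bound, we compare the model with one that has $r$ additional right nodes.

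\begin{lemma}\label{lem:extra}
For every integer $r\ge1$, we have $\E[\OPT]\le(n+r)\bigl(1-q\binom nk^{-1/r}\bigr)$.
\end{lemma}

\begin{proof}
Let $T_j$ be the number of $k$-tuples of $d$-sets whose union is a given $j$-set. Classifying the $k$-tuples of $d$-subsets of $[n+r]$ by their union gives $\sum_j\binom{n+r}jT_j=\binom{n+r}d^k$. For $0\le j\le n$, let
\[
w(j)=\binom{n+r}j\Big/\binom nj=\prod_{i=n+1}^{n+r}\Bigl(1-\frac ji\Bigr)^{-1}\ge\Bigl(1-\frac j{n+r}\Bigr)^{-r}.
\]
A fixed $k$-set $S$ has value $j$ with probability $\binom njT_j\binom nd^{-k}$. Hence
\[
\E\bigl[w(|N(S)|)\bigr]=\binom nd^{-k}\sum_{j\le n}\binom{n+r}jT_j\le w(d)^k\le q^{-r}.
\]
The lower bound on $w(j)$ is convex in $j$, so Jensen's inequality gives
\[
\Bigl(1-\frac{\E[\OPT]}{n+r}\Bigr)^{-r}\le\E[w(\OPT)]\le\sum_{|S|=k}\E\bigl[w(|N(S)|)\bigr]\le\binom nkq^{-r}.
\]
Rearranging proves the lemma.
\end{proof}

\subsection{Putting Everything Together}

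\begin{proof}[Proof of Theorem~\ref{thm:near}]
Let $x=kd/n$ and $h=n(1-q)\ge n(1-e^{-x})$. By Lemma~\ref{lem:fixed}, $\E|N(\cG_k)|\ge h$. Since $\OPT\le n\min(x,1)$, the ratio is at least $(1-e^{-x})/x\ge1-x/2$ and at least $1-e^{-x}$. This settles the first two conditions.

We may now assume $x>2\epsilon$ and $d\ge6\epsilon^{-2}\ln(2d/\epsilon)$. The latter forces $d\ge2$, and hence $n\ge d\ge6/\epsilon$. So $r=\lceil\epsilon n/3\rceil$ satisfies $\epsilon/3\le r/n\le\epsilon/2$. Moreover,
\[
\ell:=\ln\binom nk\le k\ln\frac{ed}x\le k\ln\frac{2d}\epsilon\le\frac{\epsilon^2kd}6.
\]
From $(1-q)/q\ge e^x-1\ge x$ we get $qkd\le h$, and so $q\ell\le\epsilon^2h/6$. By Lemma~\ref{lem:extra} and $e^{-\ell/r}\ge1-\ell/r$,
\[
\E[\OPT]\le\Bigl(1+\frac rn\Bigr)\Bigl(h+\frac nr\,q\ell\Bigr)\le\Bigl(1+\frac\epsilon2\Bigr)^2h\le\frac h{1-\epsilon}.\qedhere
\]
\end{proof}

\section{Limitation of Greedy}\label{sec:limit}

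In this section the model is $\LRR(n,2)$. Following~\cite{BCS26}, we view each neighborhood as an edge of a graph on $R$.

\subsection{Lower Bound for the Optimum}

We quote one result, due to Karp and Sipser~\cite{KS81}; see also \cite[Theorem~4]{AFP98}. Let $\gamma=0.8526\ldots$ solve $\gamma=2e^{-\gamma}$. In a uniformly random simple graph with $n$ vertices and $n$ edges, the size of a maximum matching divided by $n$ converges in probability to $1-(2\gamma+\gamma^2)/4=0.3919\ldots$.

\begin{lemma}\label{lem:opt2}
For $k=\lfloor0.39n\rfloor$, we have $\E[\OPT]=(1-o(1))\,2k$.
\end{lemma}

\begin{proof}
We use the coupling of~\cite{BCS26}. Suppose there are $n-X$ distinct neighborhoods. Each pair of neighborhoods coincides with probability $1/\binom n2$, so $\E X\le1$. Adding $X$ new edges uniformly at random gives a uniformly random simple graph with $n$ edges, and enlarges a maximum matching by at most $X$. So with probability $1-o(1)$ there are $k$ disjoint neighborhoods, in which case $\OPT$ takes its largest possible value $2k$.
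\end{proof}

\subsection{Upper Bound for Greedy}

Tracking the reciprocal of the number of uncovered nodes replaces the differential equation method.

\begin{lemma}\label{lem:greedy2}
For all $n\ge2$ and $k\in[n]$, we have $\E|N(\cG_k)|\le k+(n+2)/3$.
\end{lemma}

\begin{proof}
Scan $L$ in tie-breaking order, and keep a node if its neighborhood is disjoint from those already kept. Gains never increase, so the nodes that greedy selects with gain $2$ form an initial segment of the kept nodes. Let $F_i$ count the right nodes not covered by kept nodes after $i$ steps of the scan. Then $|N(\cG_k)|\le k+(n-F_n)/2$.

Given $F_i=f\ge2$, the next step increases $1/(F_i+1)$ in expectation by
\[
\frac{f(f-1)}{n(n-1)}\Bigl(\frac1{f-1}-\frac1{f+1}\Bigr)\le\frac2{n(n-1)}.
\]
For $f\le1$ there is no increase. Hence $\E[1/(F_n+1)]\le\frac1{n+1}+\frac2{n-1}\le\frac3{n-1}$. Jensen's inequality gives $\E F_n\ge(n-4)/3$, and the lemma follows.
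\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemmas~\ref{lem:opt2} and~\ref{lem:greedy2}, the ratio is at most $(0.39+1/3)/0.78+o(1)$, and $(0.39+1/3)/0.78<0.928$.
\end{proof}

\appendix

\section{An Explicit Constant}\label{app:constant}

We check that Theorem~\ref{thm:main} holds with $c=10^{-3}$. Let $m=n$ and $\rho=1-1/e+10^{-3}<0.63313$. By Lemma~\ref{lem:fixed}, it suffices to rule out $\E|N(H_k)|<\rho\,\E[\OPT]$.

Under this assumption, \eqref{eq:chain} holds with right side $\rho y$. Both $(1-e^{-0.996})/0.996$ and $1-e^{-1.003}$ exceed $0.63317$, so
\[
0.996<y\le x\le z<1.003.
\]
Therefore $0.996n<D\le\sum_{i\le k}d_i^2=2(z-x)n^2<0.014n^2$, which gives $n\ge72$ and $d_1<0.12n$. The median satisfies $s\ge(2y-1)n>0.992n$, so $D-s<0.011n$ and $n-s<0.008n$.

The bound $(ea/b)^b$ increases in $a$ and in $b\le a$, and $s!\le e\sqrt s\,(s/e)^s$. Hence
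\begin{gather*}
\binom Ds\le\Bigl(\frac{1.003e}{0.011}\Bigr)^{0.011n}\le e^{0.061n},\qquad
\binom ns\le\Bigl(\frac e{0.008}\Bigr)^{0.008n}\le e^{0.047n},\\
\frac{s!}{(n-d_1+1)^s}\le e\sqrt n\,(0.88e)^{-0.992n}\le e\sqrt n\,e^{-0.865n}.
\end{gather*}
With $\binom nk\le e^{0.694n}$, Lemma~\ref{lem:count} gives $1/2\le e\sqrt n\,e^{-0.063n}$. The right side is decreasing for $n\ge72$ and is below $0.25$ at $n=72$, a contradiction.

\section{Generalization to Unbalanced Bipartite Graphs}\label{app:unbalanced}

\begin{theorem}
For every $C>0$ there is $c>0$ such that greedy is a $(1-1/e+c)$-approximation in expectation under $\GenR(n,m,d_1,\dots,d_n)$, for all $n\le Cm$, all degrees, and all $k\in[n]$.
\end{theorem}

\begin{proof}
Suppose not. The proof of Theorem~\ref{thm:main} does not use $m=n$ up to and including~\eqref{eq:final}. It therefore suffices to show that $\binom nk=e^{o(m)}$ along the sequence of counterexamples.

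By~\eqref{eq:fixed} and~\eqref{eq:chain}, eventually $\prod_{i\le k}(1-d_i/m)\ge1/3$. These are the $k$ smallest of the $n$ factors $1-d_i/m$, so the product of all $n$ factors is at least $3^{-n/k}$. Thus
\[
\E[\OPT]\le\E|N(L)|\le m\bigl(1-3^{-n/k}\bigr).
\]
Since $\E[\OPT]\sim m$, we get $k/n\to0$. As $n\le Cm$, it follows that $\binom nk\le(en/k)^k=e^{o(m)}$.
\end{proof}

\end{document}
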